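\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cbb}{{\mathbb C}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\Qbb}{{\mathbb Q}}
\newcommand{\Rbb}{{\mathbb R}}
\newcommand{\Zbb}{{\mathbb Z}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\cI}{{\mathscr I}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cN}{{\mathscr N}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cS}{{\mathscr S}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\csm}{{c_{\mathrm{SM}}}}
\newcommand{\wto}{\rightsquigarrow}
\newcommand{\qede}{\hfill$\lrcorner$}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ev}{ev}
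\DeclareMathOperator{\ret}{ret}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}

\title[Branched sections and Chern classes]{Euler characteristics of branched linear sections and homology Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aluffi's involution recovers the degrees of the Chern-Schwartz-MacPherson class of a subset of projective space from the Euler characteristics of its general linear sections. We prove that the same involution recovers the class itself, in the integral homology of any complete complex variety, once the sections are allowed to branch and to be slightly non-holomorphic. For projective varieties and rational coefficients, sections by embedded symplectic submanifolds suffice.

Examples show that algebraic sections do not suffice, and that homology cannot be replaced by the Chow group. As a by-product we obtain a proof of the functoriality of MacPherson's classes.
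\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{}\label{setup}
Let $X\subseteq\Pbb^n$ be locally closed, and denote by $X_r$ its section by a general linear subspace of codimension $r$. Write $c_r(X)$ for the $r$-dimensional component of the Chern-Schwartz-MacPherson class $\csm(X)$. Aluffi (\cite{Al}, Theorem~1.1) proved that the involution
\[
\cI(p):=\frac{t\,p(-t-1)+p(0)}{t+1}
\]
exchanges the polynomials $\sum_r\chi(X_r)(-t)^r$ and $\sum_r\deg c_r(X)\,t^r$. The degrees retain one integer in each dimension, while the class lives in the homology of the closure of $X$. Our goal is to recover the whole homology class, torsion included, from Euler characteristics of sections.

Let $V$ be a complete complex variety, possibly singular, reducible, or non-projective. Fix an algebraic Whitney stratification $\cS$ of $V$ with connected strata, and let $\cC(\cS)$ be the group of integer-valued functions that are constant on the strata. Every constructible function belongs to such a group. Each $\varphi\in\cC(\cS)$ has a class $\csm(\varphi)=\sum_r c_r(\varphi)$, with $c_r(\varphi)\in H_{2r}(V;\Zbb)$.

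The sections will be inverse images of linear subspaces under multivalued maps. Let $A$ be an abelian group. An {\em $A$-weighted map\/} $F:V\wto P$ consists of a finite open cover $\{U_\alpha\}$ of $V$ and finite formal sums
\[
F_\alpha=\sum_i w_{\alpha i}\,[f_{\alpha i}],\qquad w_{\alpha i}\in A,\quad f_{\alpha i}:U_\alpha\to P,
\]
such that $F_\alpha$ and $F_\beta$ restrict to the same formal sum on $U_\alpha\cap U_\beta$ whenever this set is nonempty. The maps $f_{\alpha i}$ are the {\em sheets\/} of $F$. We take them to be smooth, in the tame sense specified in \S\ref{conv}. Summing over the sheets defines a linear map $F^*:H^*(P;\Zbb)\to H^*(V;A)$. It also defines, for a subvariety $L\subseteq P$, the $A$-valued function
\[
F^*\one_L=\sum_i w_{\alpha i}\,\one_{f_{\alpha i}^{-1}(L)}\quad\text{on $U_\alpha$,}
\]
which we view as a branched section of $V$.

Assume that $P$ and $L$ are nonsingular. A sheet $f$ is {\em positively transverse\/} to $L$ if, for every stratum $S$ and every $x\in S\cap f^{-1}(L)$, the maps
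\[
\partial f+s\,\bar\partial f:\ T_xS\longrightarrow T_{f(x)}P/T_{f(x)}L,\qquad 0\le s\le1,
\]
are surjective. For holomorphic $f$ this is ordinary transversality along the strata. Let $L_r\subseteq\Pbb^m$ be the subspace where the first $r$ coordinates vanish. We call $F:V\wto\Pbb^m$ {\em positive\/} if all its sheets are positively transverse to all the $L_r$. With $H$ the hyperplane class, we define two polynomials with coefficients in $A$:
\[
\chi_{\varphi,F}(t):=\sum_{r\ge0}\Big(\int_V\varphi\cdot F^*\one_{L_r}\,d\chi\Big)(-t)^r,\qquad
\gamma_{\varphi,F}(t):=\sum_{r\ge0}\big\langle F^*(H^r),c_r(\varphi)\big\rangle\,t^r.
\]

\begin{theorem}\label{main}
Let $V$, $\cS$, and $A$ be as above.
\begin{itemize}
\item[(a)] For every positive $A$-weighted map $F:V\wto\Pbb^m$ and every $\varphi\in\cC(\cS)$,
\[
\gamma_{\varphi,F}=\cI(\chi_{\varphi,F}),\qquad\chi_{\varphi,F}=\cI(\gamma_{\varphi,F}).
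\]
\item[(b)] Given arbitrary classes $a_r\in H^{2r}(V;A)$, $0\le r\le\dim V$, there is a positive $A$-weighted map $F:V\wto\Pbb^m$ with $F^*(H^r)=a_r$ for all these $r$.

If $V\subseteq\Pbb^n$, one may take $m=n$ and sheets of the form $x\mapsto q(x)\cdot x$, where $q$ maps to the projective space of matrices and has arbitrarily small derivative.
\end{itemize}
\end{theorem}

Aluffi's theorem over $\Cbb$ is the case of (a) in which $V=\Pbb^n$, $A=\Zbb$, $\varphi=\one_X$, and $F$ is a general automorphism. Part (b) says that the powers of the hyperplane class may be replaced by any cohomology classes, with any coefficients. This has the following consequence.

\begin{corol}\label{full}
There is a positive weighted map $F$, with weights in $H_*(V;\Zbb)$, such that
\[
\sum_{r\ge0}c_r(\varphi)\,t^r=\cI(\chi_{\varphi,F})\qquad\text{for all $\varphi\in\cC(\cS)$.}
\]
Further, two functions $\varphi,\varphi'\in\cC(\cS)$ have the same class in $H_*(V;\Zbb)$ if and only if $\chi_{\varphi,F}=\chi_{\varphi',F}$ for all positive $F$ with weights in finite cyclic groups.
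\end{corol}

\subsection{}
If $V$ is projective and torsion is ignored, then weights and branches may be dispensed with.

\begin{theorem}\label{symp}
Let $V\subseteq\Pbb^n$ be closed and connected, and let $r\ge1$. Every class in $H^{2r}(V;\Qbb)$ has a positive multiple $a$ with the following property. For $j\ge0$ and $k\gg0$ there are symplectic submanifolds $Z_{j,k}$ of neighborhoods of $V$, of real codimension $2rj$ and transverse to the strata, such that for all $\varphi\in\cC(\cS)$:
\begin{itemize}
\item $\int_{V\cap Z_{j,k}}\varphi\,d\chi$ is a polynomial in $k$;
\item if $\chi_j$ is its constant term, then $\cI$ exchanges
\[
\sum_{j\ge0}\chi_j\,(-t)^j\qquad\text{and}\qquad\sum_{j\ge0}\langle a^j,c_{rj}(\varphi)\rangle\,t^j.
\]
\end{itemize}
As $r$ and $a$ vary, these integrals determine, and are determined by, the class $\csm(\varphi)\in H_*(V;\Qbb)$.
\end{theorem}

For $\varphi=\one_X$, with $X$ closed, the integrals are the ordinary Euler characteristics $\chi(X\cap Z_{j,k})$. The examples in \S\ref{limits} mark the limits of these statements. Algebraic sections do not determine the rational class, even on a quartic surface. Integer weights do not detect torsion, and no choice of weights recovers the class in the Chow group. Since non-algebraic sections are unavoidable, we work over $\Cbb$ throughout.

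The relation between the degrees of $\csm(X)$ and sectional Euler characteristics was first observed by Ohmoto \cite{Oh}. Maxim, Rodriguez, Wang, and Wu \cite{MRWW} state the involution for constructible functions and use it to prove the Huh-Sturmfels conjecture. Sch\"urmann \cite{Sch} describes the behavior of $\csm$ under all non-characteristic holomorphic pull-backs; see \cite{PZZ} for general sections in positive characteristic. Banagl, Sch\"urmann, and Wrazidlo (\cite{BW}, \cite{BSW}) recover characteristic classes from genera after push-forward to a Grassmannian, and \cite{AMSS} gives a related duality on flag manifolds. For algebraic sections, the Euler characteristics arising in these results are intersection numbers of $\csm$ with algebraic classes. To our knowledge, the class in $H_*(V)$ had not been recovered from Euler characteristics of sections for general $V$, even rationally. Our model is Thom's construction of $L$-classes from signatures of transverse inverse images \cite{Th}. As pointed out in \cite{BW}, that construction is usually not available among algebraic varieties.

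\subsection{}
Theorem~\ref{main}(a) is proved in \S\ref{EMC} by counting critical points, in the spirit of \cite{ST}. Part (b) and Corollary~\ref{full} are proved in \S\ref{branched}. Weighted maps go back to Darbo \cite{Da}, and our sections are variants of the weighted branched manifolds of symplectic topology \cite{McD}. Representing cohomology classes by formal sums of maps is the idea of Dold and Thom \cite{DT}; the point of \S\ref{branched} is that the sheets can be made positive along all strata. Theorem~\ref{symp} is proved in \S\ref{donaldson}. It requires a version, for singular varieties, of the transversality theorems of Donaldson \cite{Do}, Auroux \cite{Au}, and Mohsen \cite{Mo}, which we prove there.

\section{Euler, Morse, and Chern}\label{EMC}

\subsection{Euler integrals}\label{conv}
A set or map is {\em tame\/} if it is definable in the real exponential field, which is o-minimal \cite{Wi}. We prefer this category to the semialgebraic one only because it contains the function
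\[
\kappa(y)=e^{-1/y}\quad(y>0),\qquad\kappa(y)=0\quad(y\le0).
\]
A map on an open subset of $V$ is {\em smooth\/} if it is tame and is locally the restriction of a $C^\infty$ map on an ambient affine space.

Tame sets have an additive Euler characteristic $\chi$, which is the usual one on compact sets \cite{vdD}. A function $\psi:V\to A$ is tame if it has finitely many values and tame level sets. We then put $\int\psi\,d\chi=\sum_{w}\chi(\psi^{-1}(w))\,w$. This integral satisfies Fubini's theorem for tame maps.

Cover $V$ by affine open sets $V_1,\dots,V_p$, with closed embeddings $z_i:V_i\to\Cbb^{n_i}$. Let $\tau_i=C\kappa(R-|z_i|^2)$, extended by zero to $V$, where $R$ and $C$ are so large that $\max_i\tau_i>1$ everywhere. The smooth map $(\tau_i,\tau_iz_i)_i$ is injective and extends locally to an embedding of the ambient affine space. We use it to view $V$ as a compact Whitney stratified subset of some $\Rbb^D$.

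\subsection{Weighted maps}\label{weighted}
The definition of a weighted map makes sense for continuous sheets between any spaces. If $\sigma$ is a singular simplex in $U_\alpha$ and $v$ is an integral cochain on $P$, set
\[
(F^*v)(\sigma)=\sum_i v(f_{\alpha i}\circ\sigma)\,w_{\alpha i}.
\]
This does not depend on $\alpha$. Since simplices subordinate to an open cover compute cohomology, it defines $F^*$, also for pairs of spaces. The construction is compatible with refinement of the cover and with composition by ordinary maps on either side; in particular it is homotopy invariant.

An operation on maps that commutes with restriction to open sets may be applied sheet by sheet. For example, $F$ has a graph $\Gamma_F:V\wto V\times P$. The Alexander-Whitney formula gives
\begin{equation}\label{proj}
\Gamma_F^*(u\times v)=u\cup F^*v
\end{equation}
for integral classes $u$ on $V$ and $v$ on $P$.

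We may also compose $F$ with a $\Zbb$-weighted map $\Theta=\{\Theta_\beta\}$ defined on $P$. First refine the cover of $V$ so that each sheet $f$ lands in the domain of some $\Theta_\beta$. The formal sum $\Theta_\beta\circ f$ is independent of this $\beta$, and we extend linearly in $f$.

\subsection{Chern-Schwartz-MacPherson classes}\label{recall}
Let $W$ be the closure of a stratum. Its Nash blow-up $\nu:\widetilde W\to W$ consists of the pairs $(x,T)$ with $T$ a limit at $x$ of tangent spaces to that stratum, and carries a tautological bundle $\widetilde T$. The local Euler obstructions $\Eu_W$ form a basis of $\cC(\cS)$, and by MacPherson's definition \cite{Mac}
\[
\csm(\Eu_W)=\nu_*\big(c(\widetilde T)\cap[\widetilde W]\big).
\]

We need three standard facts. For a linear function $g$ on $\Rbb^D$ and a tame function $\psi$ on $V$, let
\[
\ind_x\psi=\psi(x)-\int_{V\cap B_\epsilon(x)\cap\{g=g(x)-\delta\}}\psi\,d\chi,\qquad0<\delta\ll\epsilon\ll1,
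\]
where the ball is closed. This is additive and depends only on the germ of $\psi$ at $x$. If $x$ lies in the stratum $S$, a covector in $(T_xS)^\perp$ is {\em degenerate\/} if it vanishes on a limit at $x$ of tangent spaces to another stratum.

\begin{itemize}
\item[(M1)] For almost all $g$, $\int\psi\,d\chi=\sum_x\ind_x\psi$. If $\psi$ is, near $x$, the indicator function of a closed Whitney stratified set, then $\ind_x\psi=0$ unless $x$ is a critical point of $g$ on its stratum. At a stratified Morse point of tangential index $\mu$, it equals $(-1)^\mu$ times the Euler characteristic of the normal Morse data (\cite{GM}, Part~I, Chapter~3; \cite{BK}).

\item[(M2)] Let $\cL_S$ be the complex link of the stratum $S\ni x$, and let $W'\supseteq S$ be a closed union of strata. For any $C^\infty$ normal slice and any nondegenerate covector, the normal Morse data of $W'$ at $x$ have Euler characteristic $1-\chi(\cL_S\cap W')$ (\cite{GM}, I.7.5 and II.2.3--2.4). Also, $\Eu_W(x)=\int_{\cL_S}\Eu_W\,d\chi$ unless $S$ is the dense stratum of $W$ (\cite{BDK}; see also \cite{ST}).

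\item[(M3)] At {\em every\/} $x\in S$, the degenerate covectors are nowhere dense in $(T_xS)^\perp$ (\cite{Te}, Chapter~V, \S1.2; cf.~\cite{GM}, I.1.8).
\end{itemize}
The first formula in (M1) is usually stated for indicator functions of compact sets. It extends by linearity, since every tame function is an $A$-linear combination of these.

\subsection{The Euler characteristic of a branched section}

\begin{prop}\label{section}
Let $P$ be a nonsingular projective variety, and let $L\subseteq P$ be the zero locus of a section, transverse to zero, of an algebraic vector bundle $N$ of rank $r$. If all sheets of $F:V\wto P$ are positively transverse to $L$, then for all $\varphi\in\cC(\cS)$
\[
\int_V\varphi\cdot F^*\one_L\,d\chi=\Big\langle F^*\Big(\frac{c_r(N)}{c(N)}\Big),\,\csm(\varphi)\Big\rangle.
\]
\end{prop}

\begin{proof}
We may assume that $\varphi=\Eu_W$, where $W$ is the closure of a stratum $S_0$ of dimension $d$. If $d<r$, no sheet sends a point of $W$ to $L$, and both sides vanish. So let $d\ge r$. We will identify each side with the same count of critical points.

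\smallskip
{\em The count.} Let $f$ be a sheet and $Z=f^{-1}(L)$. Near a point $x\in S\cap Z$, extend $f$ to $\Rbb^D$ and compose it with local equations for $L$. This gives a map $u$ to $\Cbb^r$ such that $Z=V\cap\{u=0\}$ and $du_x$ is surjective on $T_xS$. In particular, the sets $S\cap Z$ form a Whitney stratification of $Z$.

If $x$ is critical for a linear function $g$ on $S\cap Z$, then $g=\xi+\ell\circ du_x$ for a unique $\xi\in(T_xS)^\perp$ and a unique real linear form $\ell$ on $\Cbb^r$. Any limit $T$ at $x$ of tangent spaces to a stratum contains $T_xS$, and it follows that
\begin{equation}\label{degen}
g|_{T\cap\ker du_x}=0\iff\xi|_T=0.
\end{equation}
By (M3), the pairs $(x,g)$ for which $\xi$ is degenerate form a tame subset of the conormal bundle of $S\cap Z$ that is nowhere dense in each fiber. Its dimension is therefore less than $D$. By this and Sard's theorem, almost every $g$ has the following property: for all sheets and strata, each critical point of $g$ on $S\cap Z$ has nondegenerate Hessian and nondegenerate $\xi$. Fix such a $g$, for which (M1) also holds for $\varphi\cdot F^*\one_L$. On each $S\cap Z$ the critical points form a discrete tame set, so they are finite in number.

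Put $\varepsilon_x(f)=(-1)^\mu$ if $x$ is a critical point of index $\mu$ on $S_0\cap Z$, and $\varepsilon_x(f)=0$ otherwise. Let $\varepsilon_x(F)=\sum_i\varepsilon_x(f_{\alpha i})w_{\alpha i}$ for $x\in U_\alpha$. We claim that both sides equal $\sum_x\varepsilon_x(F)$.

\smallskip
{\em The left-hand side.} Let $x$ be critical on $S\cap Z$, of index $\mu$. Limits of tangent spaces to the strata of $Z$ have the form $T\cap\ker du_x$, so $x$ is a stratified Morse point by~\eqref{degen}. A normal slice to $S\cap Z$ in $\{u=0\}$ is also a normal slice to $S$ in $\Rbb^D$. On it, $g$ agrees with $g-\ell\circ u$, whose differential at $x$ is $\xi$. Hence (M1) and (M2) give
\[
\ind_x(\one_{W'}\one_Z)=(-1)^\mu\big(1-\chi(\cL_S\cap W')\big)
\]
for each closed union of strata $W'\supseteq S$. By linearity and the last assertion of (M2), $\ind_x(\Eu_W\one_Z)=\varepsilon_x(f)$. At noncritical points both of these numbers are zero. Summing over the sheets and over $x$ proves the claim for the left-hand side.

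\smallskip
{\em The right-hand side.} Consider the total space of $\Hom_\Rbb(\widetilde T,TP)$ over $\widetilde W\times P$. An element lying over a point of $L$ induces a real linear map $\lambda$ from a fiber of $\widetilde T$ to a fiber of $N|_L=TP|_L/TL$. Write $\lambda'$, $\lambda''$ for its complex linear and antilinear parts. Remove the closed set of those elements over $L$ for which $\lambda'+s\lambda''$ fails to be surjective for some $s\in[0,1]$. Let $\Omega$ be the remaining open set, and let $\iota:\Omega_L\to\Omega$ be the inclusion of the part over $L$.

The kernels $K_s=\ker(\lambda'+s\lambda'')$ form a homotopy of vector bundles on $\Omega_L$, oriented by the exact sequences
\[
0\longrightarrow K_s\longrightarrow\widetilde T\longrightarrow N\longrightarrow0.
\]
For $s=0$ this is a sequence of complex bundles. The Euler class $e(K_1)$ is therefore the component of degree $2(d-r)$ of $\iota^*(c(\widetilde T)/c(N))$. Multiplication by the pull-back of the Thom class of $L$ defines a Gysin map $\iota_!$, and
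\[
\omega:=\iota_!\,e(K_1)=\Big[c(\widetilde T)\,\frac{c_r(N)}{c(N)}\Big]_{2d}\in H^{2d}(\Omega;\Zbb).
\]

Each sheet $f$ has a continuous lift $jf:(x,T)\mapsto((x,T),f(x),df|_T)$. It lands in $\Omega$, because $f$ is positively transverse to $L$ and $T$ contains the tangent space to the stratum of $x$. We obtain a weighted map $jF:\widetilde W\wto\Omega$ lifting the graph of $F\circ\nu$. By~\eqref{proj}, the right-hand side in the statement equals $\langle(jF)^*\omega,[\widetilde W]\rangle$.

Now $g$ restricts to a section of $K_1^*\cong K_1$. If $\Sigma\subseteq\Omega_L$ is its zero set, this section lifts $\omega$ to a class $\bar\omega\in H^{2d}(\Omega,\Omega\smallsetminus\Sigma)$. Suppose that $jf(x,T)\in\Sigma$. Then $x$ is critical on its stratum of $Z$, and~\eqref{degen} together with the choice of $g$ forces $x\in S_0$. Thus $(jF)^*\bar\omega$ is supported on a finite subset of $\nu^{-1}(S_0)=S_0$. By excision, its value on $[\widetilde W]$ is a sum of local terms, each of which is a weighted sum over the sheets. Over $S_0$ the sheet $f$ is transverse to $L$, and $jf$ pulls $K_1$ back to the oriented tangent bundle of $S_0\cap Z$. Its local term at $x$ is hence the Poincar\'e-Hopf index of $d(g|_{S_0\cap Z})$, which is $\varepsilon_x(f)$. This proves the claim for the right-hand side.
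\end{proof}

\subsection{Proof of Theorem~\ref{main}(a)}\label{proofa}
Apply Proposition~\ref{section} to $L_r\subseteq\Pbb^m$, with $N=\cO(1)^{\oplus r}$. Since $\cI(1)=1$ and $\cI(t^j)=-t(-t-1)^{j-1}$ for $j\ge1$, we have the formal identity
\begin{equation}\label{formal}
\sum_{r\ge0}\Big(\frac H{1+H}\Big)^r(-t)^r=\frac{1+H}{1+(1+t)H}=\sum_{j\ge0}\cI(t^j)\,H^j.
\end{equation}
Applying $F^*$ and evaluating on $\csm(\varphi)$ gives $\chi_{\varphi,F}=\cI(\gamma_{\varphi,F})$. The other equality follows, as $\cI$ is an involution.\qed

\section{Branched linear sections}\label{branched}

We start from a family of holomorphic maps, and let the parameter depend on the point of $V$ in a multivalued way. After arranging the cohomology classes, we make this dependence slow.

\subsection{Holomorphic models}
Let $\tau=(\tau_1,\dots,\tau_p)$ be as in \S\ref{conv}. Let $\cN\subseteq V\times\Rbb^p$ be the set of pairs $(x,y)$ such that $\max_iy_i>1$ and, for each $i$, either $x\in V_i$ or $y_i<1$. This is an open neighborhood of the graph of $\tau$. The formula
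\[
\eta(x,y)=\big[\,\kappa(y_i-1)\cdot(1,z_i(x))\,\big]_{i=1,\dots,p}
\]
defines a smooth map $\eta:\cN\to\Pbb^m$, with $m\ge\dim V$, which for fixed $y$ is a holomorphic immersion. If $V\subseteq\Pbb^n$, we use instead $p=0$, $\cN=V$, $m=n$, and let $\eta$ be the inclusion.

Let $Q$ be the projective space of $(m+1)\times(m+1)$ matrices, with hyperplane class $\zeta$, and put $\ev(x,y,q)=q\cdot\eta(x,y)$ where this is defined. Then
\begin{equation}\label{evH}
\ev^*H=\eta^*H+\zeta.
\end{equation}
Let $G\subseteq\cN\times Q$ be the tame set of triples $(x,y,q)$ at which $\ev$ is defined and the restriction of $\ev(\cdot,y,q)$ to the stratum of $x$ is transverse at $x$ to every $L_r$.

\begin{lemma}\label{good}
\textup{(i)} Let $(x,y)\in\cN$, with $x$ in the stratum $S$. The set of $q$ such that $(x,y,q)\notin G$ has complex codimension greater than $\dim S$ in $Q$.

\textup{(ii)} The set $G$ is open. For each compact $G_0\subseteq G$ there is an $\epsilon>0$ with the following property. If $\psi:U\to\Rbb^p\times Q$ is a smooth map with graph in $G_0$, and $\|d\psi\|\le\epsilon$ along the strata, then $x\mapsto\ev(x,\psi(x))$ is positively transverse to every $L_r$.
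\end{lemma}

\begin{proof}
(i) Put $d=\dim S$. Let $v\in\Cbb^{m+1}$ represent $\eta(x,y)$, and let $T\ni v$ be the $(d+1)$-dimensional subspace corresponding to the image of $T_xS$. Write $q_r$ for the first $r$ rows of $q$. If $(x,y,q)\notin G$, then for some $1\le r\le m+1$ we have $q_rv=0$ and $q_r:T/\Cbb v\to\Cbb^r$ is not surjective. (The case $r=m+1$ accounts for $qv=0$.) These conditions have codimension $r+\max(0,d-r+1)\ge d+1$.

(ii) Suppose that one of the assertions fails. Then there are an index $r$, a stratum $S'$, and a sequence $(x_k,y_k,q_k)\to(x,y,q)\in G$, with $x_k\in S'$ and $\ev(x_k,y_k,q_k)\in L_r$, along which the $x$-derivative of $\ev$ differs by $o(1)$ from a non-surjective real linear map $T_{x_k}S'\to T\Pbb^m/TL_r$. We may assume that $T_{x_k}S'$ converges to a space $T$. The $x$-derivative of $\ev$ at $(x,y,q)$ is then not surjective on $T$. By Whitney's condition (a), $T$ contains the tangent space to the stratum of $x$. This contradicts $(x,y,q)\in G$.
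\end{proof}

\subsection{Prescribing the cohomology classes}
Embed $Q$ as a real algebraic submanifold of a Euclidean space, and let $\ret$ be the nearest-point retraction of a tubular neighborhood onto $Q$.

\begin{lemma}\label{doldkan}
Let $b_j\in H^{2j}(V;A)$, $0\le j\le\dim V$. There is a smooth weighted map $\Phi:V\wto Q$ with $\Phi^*(\zeta^j)=b_j$ for all these $j$. Its sheets have bounded derivatives, and extend continuously to the closures of their domains.
\end{lemma}

\begin{proof}
Choose a finite linear simplicial complex $K\subseteq\Rbb^D$ that contains $V$ and retracts onto it. Then $b_j$ is the restriction of the class of a simplicial cocycle $\beta_j$ on $K$. Choose also a finite linear complex $K'$ containing $Q$ and contained in its tubular neighborhood. It carries integral simplicial cycles $\omega_j$ with $\ret_*[\omega_j]=[\Pbb^j]$. Order the vertices of both complexes. Sending each $2j$-simplex $\sigma$ to $\beta_j(\sigma)\,\omega_j$ for $j\le\dim V$, and all other simplices to zero, defines a chain map
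\[
C_*(K;\Zbb)\longrightarrow C_*(K';A).
\]
By the Dold-Kan correspondence (\cite{May}, \S22), this is the normalization of a homomorphism of simplicial abelian groups $\Zbb[K]\to A[K']$. Thus each simplex $\sigma$ of $K$ is assigned a formal $A$-linear combination $\Phi_\sigma$ of order-preserving simplicial maps $\sigma\to K'$, compatibly with restriction to faces.

The $\Phi_\sigma$ define a chain map on the singular simplices that lie in a simplex of $K$. The complex spanned by these computes the cohomology of $K$, and so does its subcomplex $C_*(K;\Zbb)$. On the latter we recover the original chain map, modulo degenerate simplices. Therefore the pull-back of $\ret^*\zeta^j$ is $[\beta_j]$.

Let $\{\rho_v\}$ be a smooth partition of unity on $V$, with $\supp\rho_v$ in the open star of the vertex $v$ of $K$. The map $\rho=\sum_v\rho_v\,v:V\to K$ is homotopic to the inclusion, since $x$ and $\rho(x)$ lie in a common simplex. The open sets
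\[
U_\sigma=V\smallsetminus\bigcup_{v\notin\sigma}\supp\rho_v
\]
cover $V$, and satisfy $\rho(U_\sigma)\subseteq\sigma$ and $U_\sigma\cap U_{\sigma'}=U_{\sigma\cap\sigma'}$. The formal sums $\ret\circ\,\Phi_\sigma\circ\rho$ on $U_\sigma$ hence define a weighted map with all the stated properties.
\end{proof}

\subsection{Slowing down}
The next lemma has no counterpart for single-valued maps: it approximates the identity by a weighted map whose sheets are almost constant.

\begin{lemma}\label{slow}
Let $O\subseteq\Rbb^M$ be a bounded open cube, and let $\delta,\epsilon>0$. There is a smooth $\Zbb$-weighted map $\Theta:O\wto\Rbb^M$ whose weights add up to $1$ on each set of the cover, and whose sheets $\theta$ satisfy $|\theta(y)-y|\le\delta$ and $\|d\theta\|\le\epsilon$.
\end{lemma}

\begin{proof}
First let $M=1$. Take a smooth function $\beta:\Rbb\to[0,1]$ equal to $0$ for $y\le\frac13$ and to $1$ for $y\ge\frac23$, and a large integer $l$. For $j\in\Zbb$, define on the interval $(j-\frac13,j+\frac43)$
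\[
\Theta_j(y)=\sum_{i=0}^{l-1}\Big[j+\frac{i+\beta(y-j)}l\Big]-\sum_{i=1}^{l-1}\Big[j+\frac il\Big].
\]
Only consecutive intervals meet. On their overlap, both $\Theta_j$ and $\Theta_{j+1}$ telescope to the constant map $[j+1]$. The weights add up to $1$, and each sheet satisfies $|\theta(y)-y|<2$ and $|\theta'|\le\sup|\beta'|/l$. Conjugating by a dilation makes the first bound as small as we please, and does not affect the second. For general $M$, take the product of $M$ such maps, multiplying the weights.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(b)}
Let $h\in H^2(V;\Zbb)$ be the pull-back of $H$ by $x\mapsto\eta(x,\tau(x))$. The unitriangular system
\begin{equation}\label{triang}
a_r=\sum_{j=0}^r\binom rj\,h^{r-j}\,b_j
\end{equation}
determines classes $b_j\in H^{2j}(V;A)$. Let $\Phi$ be the weighted map provided by Lemma~\ref{doldkan}.

We first move the graph of $(\tau,\Phi)$ into $G$. Let $\phi:\overline U\to Q$ be the continuous extension of a sheet, and let $S$ be a stratum. By Lemma~\ref{good}(i), the tame set
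\[
\{(x,g)\in(S\cap\overline U)\times\Aut Q\ :\ (x,\tau(x),g\phi(x))\notin G\}
\]
has fibers over $S\cap\overline U$ of real codimension at least $2\dim S+2$. So its projection to $\Aut Q$ has measure zero. There are finitely many sheets and strata, and $\Aut Q$ acts trivially on cohomology. After replacing $\Phi$ by a general translate, we may thus assume that the graphs of all sheets of $\Psi_0:=(\tau,\Phi)$ lie in a compact subset of $G$.

Apply Lemma~\ref{slow} in the Euclidean space containing $\Rbb^p\times Q$, to a cube containing $\tau(V)\times Q$. For $s\in[0,1]$, let $\Theta^s$ be obtained from $\Theta$ by replacing each sheet $\theta$ with $(1-s)\,\mathrm{id}+s\theta$. Then $\Theta^0=[\mathrm{id}]$, because the weights add up to $1$. If $\delta$ is small, the weighted maps
\[
\Psi_s=(\mathrm{id}\times\ret)\circ\Theta^s\circ\Psi_0
\]
are defined. As $G$ is open, we can fix $\delta$ so that the graphs of all their sheets lie in a compact set $G_0\subseteq G$ independent of $\epsilon$. The sheets of $\Psi_1$ have derivatives bounded by $C\epsilon$, with $C$ independent of $\epsilon$. By Lemma~\ref{good}(ii), the weighted map
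\[
F=\ev\circ\,\Gamma_{\Psi_1}:V\wto\Pbb^m
\]
is positive for all small $\epsilon$. Finally, homotopy invariance and \eqref{proj}, \eqref{evH}, \eqref{triang} give
\[
F^*(H^r)=\Gamma_{\Psi_0}^*\big((\eta^*H+\zeta)^r\big)=\sum_j\binom rj\,h^{r-j}\,\Phi^*(\zeta^j)=a_r.
\]
If $V\subseteq\Pbb^n$, the sheets of $F$ are the maps $x\mapsto q(x)\cdot x$ with $q$ a sheet of $\Psi_1$, as required.\qed

\subsection{The class and its functoriality}

\begin{proof}[Proof of Corollary~\ref{full}]
By the universal coefficient theorem, every homomorphism $H_{2r}(V;\Zbb)\to A$ is given by evaluation of a class in $H^{2r}(V;A)$. For the first assertion, take $A=H_*(V;\Zbb)$, let $a_r$ induce the inclusion of $H_{2r}(V;\Zbb)$, and apply both parts of Theorem~\ref{main}. In the second assertion, necessity follows from part (a). Sufficiency follows from (a) and (b), since homomorphisms to finite cyclic groups separate the elements of a finitely generated abelian group.
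\end{proof}

So far we have only used the definition of $\csm$ recalled in \S\ref{recall}. Its functoriality now reduces to Fubini's theorem, with no need for the graph construction.

\begin{corol}[MacPherson]
Let $\pi:V'\to V$ be a morphism of complete varieties, and let $\varphi$ be a constructible function on $V'$. Then $\pi_*\csm(\varphi)=\csm(\pi_*\varphi)$ in $H_*(V;\Zbb)$.
\end{corol}

\begin{proof}
Choose Whitney stratifications such that $\varphi$ and $\pi_*\varphi$ are constant on strata, and $\pi$ maps each stratum submersively to a stratum. If $F$ is positive on $V$, then $F\circ\pi$ is positive on $V'$, and $\chi_{\varphi,F\circ\pi}=\chi_{\pi_*\varphi,F}$ by Fubini's theorem. Take for $F$ the map constructed for the first assertion of Corollary~\ref{full}, and apply $\cI$.
\end{proof}

\section{Symplectic sections}\label{donaldson}

\subsection{Transversality along all strata}
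Now let $V\subseteq\Pbb^n$, and let $E$ be a topological complex vector bundle of rank $r\ge1$ on $V$. Approximate a classifying map by a polynomial map and retract it to the Grassmannian. This realizes $E$ as the image of a smooth family $\Pi(x)$ of orthogonal projections of some $\Cbb^M$, defined on a neighborhood of $V$. An $M$-tuple $\mathbf f$ of forms of degree $k$ then gives a smooth section $\Pi\mathbf f$ of $E(k)$.

\begin{prop}\label{transv}
For every $k\gg0$ there is an $\mathbf f$ such that $\sigma=\Pi\mathbf f$ has the following properties. At each zero $x$ of $\sigma$ on a stratum $S$, the maps $\partial\sigma+s\bar\partial\sigma:T_xS\to E(k)_x$ are surjective for $0\le s\le1$. Near $V$, the zero set of $\sigma$ is a symplectic submanifold.
\end{prop}

Peak sections and covering estimates are used below as in \cite{Do}, \cite{Au}, \cite{Mo}. We replace the iterative perturbation of those papers by the Lov\'asz local lemma (\cite{AS}, Corollary~5.1.2). This states that finitely many events can be avoided simultaneously if each is independent of the collection of all but at most $\Delta$ of the others, and has probability at most $1/(e(\Delta+1))$.

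\begin{proof}
The letter $C$ denotes constants independent of $k$, of the indices $i,j$, and of the parameters $R\ge1$ and $\epsilon\le1$ introduced below.

\smallskip
{\em A random section.} Normalize the Fubini-Study distance by $\cos d(x,y)=|\langle x,y\rangle|$ for unit vectors $x,y$. Let $\{x_i\}$ be a maximal subset of $V$ with mutual distances at least $k^{-1/2}$, and put $\delta_{ij}=\sqrt k\,d(x_i,x_j)$. By comparing volumes, for each $i$ there are at most $CR^{2n}$ indices $j$ with $\delta_{ij}\le R$. Choose unitary coordinates $X_{i0},\dots,X_{in}$ in which $x_i=(1:0:\cdots:0)$. The {\em $i$-th chart\/} is given by $z_l=\sqrt k\,X_{il}/X_{i0}$, $1\le l\le n$. The balls $|z|\le2$ of these charts cover $V$.

Let $w_{jl}$ be independent random vectors, uniformly distributed in the unit ball of $\Cbb^M$, and set
\[
\mathbf f=\sum_j\mathbf f_j,\qquad\mathbf f_j=X_{j0}^{k-1}\Big(w_{j0}X_{j0}+\sqrt k\sum_{l=1}^nw_{jl}X_{jl}\Big).
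\]
Since $\cos d\le e^{-d^2/2}$, we have $|\mathbf f_j|\le Ce^{-kd^2/8}$ on unit vectors at distance $d$ from $x_j$. It follows that $|\mathbf f_j/X_{i0}^k|\le Ce^{-\delta_{ij}^2/16}$ on the ball $|z|\le3$ of the $i$-th chart.

In that chart, consider the holomorphic map $u_i=\Pi(x_i)\mathbf f/X_{i0}^k$, with values in $E_{x_i}\cong\Cbb^r$. Let $u_i^R$ be the contribution of the terms $\mathbf f_j$ with $\delta_{ij}\le R$. Summing the bounds and using Cauchy's estimates, we get on $|z|\le2$
\begin{equation}\label{bounds}
\|\mathbf f/X_{i0}^k\|_{C^1}\le C,\qquad\|u_i^R\|_{C^2}\le C,\qquad\|u_i-u_i^R\|_{C^1}\le Ce^{-R}.
\end{equation}

\smallskip
{\em The bad events.} The space $J=\Cbb^r\times\Hom_\Cbb(\Cbb^n,\Cbb^r)$ of $1$-jets has complex dimension $b=r(n+1)$. For a point $z$ of a stratum $S$, let $B_{i,z}\subseteq J$ be the set of pairs $(0,\lambda)$ with $\lambda$ not surjective on $T_zS$. As in Lemma~\ref{good}(i), it has complex codimension greater than $\dim S$. Hence $B_i=\bigcup_z\{z\}\times B_{i,z}$ has real dimension at most $2b-2$. The $B_i$ are semialgebraic sets of bounded complexity, since the charts differ by linear changes of homogeneous coordinates. By \cite{YC}, Corollary~5.7, the part of $B_i$ in a ball of fixed radius is therefore covered by $C\epsilon^{2-2b}$ balls of radius $\epsilon$.

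Let $\cE_i$ be the event that the jet $j^1u_i^R(z)$ is within $2\epsilon$ of $B_{i,z}$ for some $z\in V$ with $|z|\le2$. By~\eqref{bounds}, only a bounded part of $B_i$ is involved. Cover that part as above, by balls centered at points $(z_\nu,\beta_\nu)$ with $|z_\nu|\le2$. By the $C^2$ bound, $\cE_i$ implies $|j^1u_i^R(z_\nu)-\beta_\nu|\le C\epsilon$ for some $\nu$. The contribution of $\mathbf f_i$ to $u_i^R$ is $\Pi(x_i)(w_{i0}+\sum_lw_{il}z_l)$. Its jet at $z_\nu$ has density at most $C$ on $J$, and is independent of the other contributions. Consequently
\[
\operatorname{Prob}(\cE_i)\le C\epsilon^{2-2b}\,\epsilon^{2b}=C\epsilon^2.
\]
Moreover, $\cE_i$ is independent of the collection of the $\cE_j$ with $\delta_{ij}>2R$, which omits at most $CR^{2n}$ events.

Take $\epsilon=R^{-n-1}$. Fix $R$, independently of $k$, so large that the local lemma applies and the last bound in~\eqref{bounds} is at most $\epsilon$. We obtain an $\mathbf f$ such that
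\begin{equation}\label{margin}
\operatorname{dist}\big(j^1u_i(z),B_{i,z}\big)>\epsilon\qquad\text{for all $i$ and all $z\in V$ with $|z|\le2$.}
\end{equation}

\smallskip
{\em Conclusion.} On the ball $|z|\le2$ of the $i$-th chart, trivialize $E(k)$ by means of $\Pi(x_i)$ and $X_{i0}^k$. Then $\sigma$ becomes $v_i=\Pi(x_i)\Pi\,\mathbf f/X_{i0}^k$. As $\Pi-\Pi(x_i)$ has $C^1$ norm at most $Ck^{-1/2}$ in these coordinates, $\|v_i-u_i\|_{C^1}\le Ck^{-1/2}$.

Let $k$ be large, and let $z\in S$ be a zero of $v_i$. Then $|u_i(z)|<\epsilon/2$. By~\eqref{margin}, the restriction of $du_i$ to $T_zS$ is surjective, with least singular value at least $\epsilon/2$. The maps $\partial v_i+s\bar\partial v_i$ differ from $du_i$ by $O(k^{-1/2})$, so they are also surjective on $T_zS$. For the same reason, $\ker dv_i$ is $O(k^{-1/2})$-close to the complex subspace $\ker du_i$, and hence is symplectic. Being a symplectic submanifold is an open condition, so it holds for the zero set near $V$.
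\end{proof}

\begin{corol}\label{bundle}
Let $Z$ be the zero set of the section in Proposition~\ref{transv}. For all $\varphi\in\cC(\cS)$,
\[
\int_{V\cap Z}\varphi\,d\chi=\Big\langle\frac{c_r(E(k))}{c(E(k))},\,\csm(\varphi)\Big\rangle.
\]
\end{corol}

\begin{proof}
Let $P$ be the Grassmannian of rank $r$ quotients of $H^0(\Pbb^n,\cO(k))^M$, with universal quotient bundle $N$. The quotients $E(k)_x$ define a smooth map $f:V\to P$ with $f^*N=E(k)$. The nonzero vector $\mathbf f$ gives a section of $N$, transverse to zero, which pulls back to $\sigma$. By Proposition~\ref{transv}, $f$ is positively transverse to its zero locus. Now apply Proposition~\ref{section}.
\end{proof}

\subsection{Bundles with a single Chern class}
The following is a standard application of obstruction theory.

\begin{lemma}\label{obstr}
For $r\ge1$, every class in $H^{2r}(V;\Qbb)$ has a positive multiple $a$ such that $c(E)=1+a$ in rational cohomology, for some topological complex vector bundle $E$ of rank $r$.
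\end{lemma}

\begin{proof}
The Chern classes define a rational equivalence $BU(r)\to\prod_{i=1}^rK(\Zbb,2i)$. Its Moore-Postnikov tower consists of principal fibrations whose fibers are Eilenberg-MacLane spaces of finite abelian groups. The successive obstructions to lifting the inclusion of the last factor $K=K(\Zbb,2r)$ thus lie in groups $H^q(K;\pi)$, with $q>0$ and $\pi$ finite.

Let $[l]:K\to K$ be multiplication by $l$. For a prime $l$, the map $[l]^*$ vanishes on $H^q(K;\Zbb/l)$ for $q>0$, because this cohomology is generated by Steenrod operations on the fundamental class. By induction on the length of $\pi$, some $[l]^*$ vanishes on $H^q(K;\pi)$. After composing with a suitable $[l]$, we can therefore lift through any given finite number of stages of the tower. Since $V$ is a finite complex, the lemma follows by composing with a map $V\to K$ that represents an integral multiple of the given class.
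\end{proof}

\subsection{Proof of Theorem~\ref{symp}}
Take $a$ and $E$ as in Lemma~\ref{obstr}, and let $h$ be the hyperplane class on $V$. In rational cohomology, $c_r(E(k))=a+(kh)^r$ and $c(E(k))=a+(1+kh)^r$. Let $Z_{0,k}=\Pbb^n$, and for $j\ge1$ let $Z_{j,k}$ be the submanifold obtained by applying Proposition~\ref{transv} to $E^{\oplus j}$. By Corollary~\ref{bundle},
\[
\int_{V\cap Z_{j,k}}\varphi\,d\chi=\Big\langle\Big(\frac{a+(kh)^r}{a+(1+kh)^r}\Big)^j,\,\csm(\varphi)\Big\rangle;
\]
for $j=0$ this is Proposition~\ref{section} with $N=0$. The right-hand side depends only on the rational class of $\varphi$. It is a polynomial in $k$, since $a$ and $h$ are nilpotent, and its constant term is $\chi_j=\langle(a/(1+a))^j,\csm(\varphi)\rangle$. The statement about $\cI$ follows from~\eqref{formal}, with $a$ in place of $H$.

In particular, the integrals determine the coefficient $\langle a,c_r(\varphi)\rangle$ of $t$. As $a$ varies, they determine $c_r(\varphi)\in H_{2r}(V;\Qbb)$ for each $r\ge1$. Finally $c_0(\varphi)$ is determined by $\chi_0$, because $V$ is connected.\qed

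\section{What sections cannot detect}\label{limits}

\begin{example}[Algebraic sections]
Let $C\subseteq\Pbb^2$ be a nonsingular cubic with equation $f_3=0$, and take a flex as the origin of its group law. Choose points $p_1,\dots,p_{11}\in C$ that are linearly independent over $\Zbb$, and put $p_{12}=-p_1-\dots-p_{11}$. The twelve points are cut out on $C$ by a quartic $f_4=0$. Consider the surface
\[
V=\{x_3\,f_3(x_0,x_1,x_2)+f_4(x_0,x_1,x_2)=0\}\subseteq\Pbb^3.
\]
It is obtained from the blow-up $\widetilde V$ of $\Pbb^2$ at the $p_i$ by contracting the proper transform of $C$. The exceptional curves $E_i$ map to lines $\ell_i\subseteq V$, and $\csm(\ell_i)=[\ell_i]+2[\mathrm{pt}]$.

An algebraic line bundle on $V$ pulls back to a bundle $\cO(bH-\sum m_iE_i)$ that is trivial on $C$. Then $\sum m_ip_i=0$, so the degrees $m_i$ on the twelve lines are all equal. By Proposition~\ref{section}, $\ell_1$ and $\ell_2$ have the same sectional Euler characteristics for all morphisms from $V$ to projective space, and for all transverse sections of algebraic vector bundles on $V$.

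However, $E_1-E_2$ has degree zero on $C$, so its class comes from $H^2(\widetilde V,C;\Zbb)=H^2(V;\Zbb)$. The resulting class takes the value $-1$ on $\ell_1$ and $1$ on $\ell_2$. Therefore $\csm(\ell_1)\ne\csm(\ell_2)$ in $H_*(V;\Qbb)$, and the symplectic sections of Theorem~\ref{symp} distinguish the two lines.
\qede\end{example}

\begin{example}[Integer weights]
A general Enriques surface $V$ has an elliptic fibration with two double fibers $2X$ and $2X'$, where $X$ and $X'$ are nonsingular elliptic curves. The difference $\csm(X)-\csm(X')=[X]-[X']$ is the canonical class, which is the nonzero torsion element of $H_2(V;\Zbb)\cong\Zbb^{10}\oplus\Zbb/2$ (\cite{BHPV}, Chapter~VIII). By Proposition~\ref{section}, no positively transverse section with integer weights distinguishes $X$ from $X'$; in particular no single-valued one does. By Theorem~\ref{main}, sections with weights in $\Zbb/2$ do.
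\qede\end{example}

\begin{example}[Chow classes]
Let $x$ and $x'$ be distinct points of an elliptic curve $V$. By Theorem~\ref{main}(a), the functions $\one_x$ and $\one_{x'}$ have the same polynomial $\chi_{\varphi,F}$ for every positive $F$, with any group of weights. Their classes differ in the Chow group $A_0V$. Thus Corollary~\ref{full} does not lift to rational equivalence.
\qede\end{example}

\end{document}
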